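\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The van der Waals law for a molecule and a plate]{A short proof of the van der Waals law for a molecule in front of a half--infinite plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anapolitanos, Badalyan and Hundertmark proved, under a binding condition, that a molecule at distance $r$ from a conducting or dielectric half--space has interaction energy $-\beta C(v)r^{-3}+\OO(r^{-4})$, whatever the degeneracy of its ground state. We give a short proof. One localization reduces the problem to a small bounded perturbation of the free molecule, and completing a square shows that first order perturbation theory is accurate up to $\OO(r^{-6})$. No Feshbach map and no spectral theory on the half--space are used. The same estimate gives the sharper bounds for hydrogen and the refined expansions for symmetric systems. For the latter we amend the original formulation to take electron correlation into account.
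\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A neutral molecule in front of a wall is attracted by its own mirror image. This force is responsible for the physical adsorption of gases on solids. The inverse cube law for its energy goes back to Lennard-Jones \cite{LJ}, and the quadrupole correction of order $r^{-5}$ is computed, for example, in \cite{JTC}.

Rigorous work dealt first with the interaction between atoms. J.~D.~Morgan and B.~Simon \cite{MS} obtained an asymptotic expansion of the energy by combining geometric localization with perturbation theory. E.~H.~Lieb and W.~E.~Thirring \cite{LT} proved attraction by means of a trial state. I.~Anapolitanos and I.~M.~Sigal \cite{AS} identified the leading term using the Feshbach map. J.-M.~Barbaroux, M.~Hartig, D.~Hundertmark and S.~Vugalter \cite{BHHV} obtained higher order terms by a variational method, which they trace to Vugalter and Zhislin.

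The problem of a molecule and a plate was solved by I.~Anapolitanos, M.~Badalyan and D.~Hundertmark \cite{ABH}, and we know of no other proof of their theorem. They realize the half--space Hamiltonian as a self-adjoint operator and prove a spectral gap on the complement of a space of cut off ground states. They then show that the half--space system has a ground state, and apply the Feshbach map. This gives a nonlinear eigenvalue problem, whose relevant branch is selected by a monotonicity argument.

In this article we show that these steps can be left out. In \cite{ABH} the IMS localization formula serves only to produce the gap, because its error is estimated by $\OO(r^{-2})$, which is larger than the effect to be computed. We keep this error as a potential and add it to the image potential. What remains after localization is the \emph{free} molecule, perturbed by a bounded function. This function is $\OO(r^{-1})$ in norm and $\OO(r^{-3})$ on the free ground states, so an elementary inequality determines the energy up to $\OO(r^{-6})$.

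The ingredients have precedents. The partition of unity and the estimate for electrons far from the nuclei (Lemma \ref{lem:outer}) follow \cite{ABH}, and we prove them in full. That the localization error is harmless because the free ground states decay is an idea used in \cite{BHHV}. We do not need the resolvent corrections of that paper, nor their decay and orthogonality properties. Lemma \ref{lem:pert} is a standard inequality of Temple type, compare \cite[Theorem XIII.5]{RS}. The only substantial results we quote are the classical facts on the free molecule in Section \ref{sec:free}.

Section \ref{sec:model} contains the model and the statements. In Section \ref{sec:basic} we reduce the problem to first order perturbation theory. We evaluate the first order term for hydrogen in Section \ref{sec:hyd} and for a general molecule in Section \ref{sec:mol}. The general law and the hydrogen bounds are obtained exactly as stated in \cite{ABH}. The refinement for symmetric systems is not. We impose the symmetry on the two-electron density instead of the one-electron density, and our coefficient of $r^{-5}$ contains pair terms. Section \ref{sec:compare} explains that both changes correspond to gaps in the original argument, and says what remains undecided.

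\section{The model and the main result}\label{sec:model}

\subsection{The free molecule}\label{sec:free}

Fix nuclei of charges $Z_1,\dots,Z_M$ at $y_1,\dots,y_M\in\R^3$, with $\sum_k Z_k=N$ and $\sum_k Z_ky_k=0$. For $1\le m\le N$ let
\[
H_m=\sum_{i=1}^m\Big(-\Delta_{x_i}-\sum_{k=1}^M\frac{Z_k}{|x_i-y_k|}\Big)+\sum_{1\le i<j\le m}\frac1{|x_i-x_j|}
\quad\text{on }\ \bigwedge^m L^2(\R^3;\C^2).
\]
Put $E_m=\inf\sigma(H_m)$ and $E_0=0$. Let $B=\ker(H_N-E_N)$, and let $\Pi$ be the orthogonal projection onto $B$. We write $x=(x_1,\dots,x_N)$ and $\la x\ra=1+|x|$. The expression $|\psi(x)|^2$ includes the sum over spins.

By the HVZ and Zhislin theorems \cite{Z,F}, $E_N$ is an isolated eigenvalue of finite multiplicity:
\begin{equation}\label{gap}
0<\dim B<\infty,\qquad H_N-E_N\ge g(1-\Pi)\quad\text{for some }g>0.
\end{equation}
Its eigenfunctions decay exponentially \cite{CT,G}: there are $c,K>0$ with
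\begin{equation}\label{decay}
\|e^{c|x|}\psi\|\le K\|\psi\|\qquad\text{for all }\psi\in B.
\end{equation}

\subsection{Hamiltonian of the molecule--plate system}

For a unit vector $v$ and $r>\max_k|y_k|$, the plate is the complement of
\[
\Omega=\{a\in\R^3: d(a)>0\},\qquad d(a)=r-a\cdot v.
\]
With $b^*=b-2(b\cdot v)v$, the mirror image of $b$ is $2rv+b^*$. For $a,b\in\Omega$ set
\[
G(a,b)=\frac1{|2rv-a+b^*|}=\frac1{\sqrt{|a-b|^2+4d(a)d(b)}}.
\]
The second expression shows that $G$ is symmetric and that
\begin{equation}\label{G}
G(a,b)\le\frac1{|a-b|},\qquad G(a,b)\le\frac1{d(a)+d(b)},\qquad G(a,a)=\frac1{2d(a)}.
\end{equation}
The Hamiltonian of \cite{ABH} is $H=H_N+V$, where
\begin{equation}\label{V}
V(x)=-\frac\beta2\iint G(a,b)\,d\mu_x(a)\,d\mu_x(b),\qquad
\mu_x=\sum_{i=1}^N\delta_{x_i}-\sum_{k=1}^MZ_k\delta_{y_k}.
\end{equation}
Here $\beta\in(0,1]$ depends on the material, and $\beta=1$ for a perfect conductor. The ground state energy $E(r,v)$ is the infimum of the quadratic form $\la u,Hu\ra$ over normalized antisymmetric $u\in H^1_0(\Omega^N;(\C^2)^{\otimes N})$. The interaction energy is
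\[
W(r,v)=E(r,v)-E_N.
\]

\subsection{The binding condition}

The energy of a single electron in front of the plate has infimum $-\beta^2/64$, see Lemma \ref{lem:wall}. The binding condition of \cite{ABH} requires that moving electrons from the molecule to the plate costs energy:
\begin{equation}\label{bind}
\eta:=\min_{1\le k\le N}\Big(E_{N-k}-\frac{k\beta^2}{64}-E_N\Big)>0.
\end{equation}
For hydrogen it holds because $E_1=-1/4$.

\subsection{The main result}

Let $P_n$ be the Legendre polynomials. Then $p_n(z)=|z|^nP_n(z\cdot v/|z|)$ is a homogeneous harmonic polynomial of degree $n$ on $\R^3$, with $|p_n(z)|\le|z|^n$. Define
\begin{equation}\label{fn}
f_n(x)=2^{-n-2}\iint p_n(a-b^*)\,d\mu_x(a)\,d\mu_x(b).
\end{equation}
Since $\mu_x$ has total mass zero, only monomials involving both $a$ and $b$ contribute. In $p_2(a-b^*)$ these add up to $(a\cdot v)(b\cdot v)+a\cdot b$. Since $\int a\,d\mu_x(a)=\sum_ix_i$, we get
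\begin{equation}\label{f2}
f_0=f_1=0,\qquad f_2(x)=\frac1{16}\bigg(\Big(\sum_{i=1}^Nx_i\cdot v\Big)^2+\Big|\sum_{i=1}^Nx_i\Big|^2\bigg).
\end{equation}
From now on, maxima and minima over a subspace are taken over its unit vectors. Let
\[
C(v)=\max_{\psi\in B}\la\psi,f_2\psi\ra .
\]
This is the largest eigenvalue of $\Pi f_2|_B$. It is continuous in $v$, and it is positive because $f_2>0$ almost everywhere. Let $B_v\subset B$ be the corresponding eigenspace, and put
\[
\widetilde C(v)=\max_{\psi\in B_v}\la\psi,f_3\psi\ra,\qquad D(v)=\max_{\psi\in B_v}\la\psi,f_4\psi\ra .
\]
Finally, let $\rho^{(2)}_\psi(x_1,x_2)=\int|\psi|^2dx_3\cdots dx_N$ be the two-electron density. For $N=1$ this symbol stands for $|\psi|^2$. Orthogonal maps of $\R^3$ act on all its arguments simultaneously.

\begin{Theorem}\label{thm:main}
Assume \eqref{bind}. The following expansions hold as $r\to\infty$.

\smallskip\noindent
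{\rm(a)} Uniformly in $v$,
\[
W(r,v)=-\beta\frac{C(v)}{r^3}+\OO(r^{-4}).
\]

\noindent
{\rm(b)} Suppose that the nuclear charge distribution and all $\rho^{(2)}_\psi$, $\psi\in B$, are invariant under $a\mapsto-a$. Then the error in {\rm(a)} is $\OO(r^{-5})$. More precisely, for each $v$,
\[
W(r,v)=-\beta\frac{C(v)}{r^3}-\beta\frac{D(v)}{r^5}+\OO(r^{-6}).
\]
If the molecule is an atom and all $\rho^{(2)}_\psi$, $\psi\in B$, are $O(3)$-invariant, then $C$, $B_v$ and $D$ do not depend on $v$, and
\begin{equation}\label{D}
D=\frac1{40}\max_{\psi\in B_v}\sum_{i,j=1}^N\big\la\psi,\big(3(x_i\cdot x_j)^2-|x_i|^2|x_j|^2\big)\psi\big\ra .
\end{equation}

\noindent
{\rm(c)} Without any symmetry assumption, for each $v$,
\[
W(r,v)=-\beta\frac{C(v)}{r^3}-\beta\frac{\widetilde C(v)}{r^4}+\OO(r^{-5}).
\]
\end{Theorem}

\begin{Remark}\label{rem:auto}
For symmetric nuclei, the first hypothesis on $\rho^{(2)}_\psi$ in (b) holds automatically unless $B$ contains an even and an odd state of the same total spin. Indeed, split $\psi\in B$ into its components $\psi_s\in B$ of total spin $s$. Then $|\psi(x)|^2=\sum_s|\psi_s(x)|^2$, which is even if each $\psi_s$ has a parity. For $N\le2$ the spatial ground state is unique and positive \cite[Section XIII.12]{RS}, so it has every symmetry of the nuclei. In that case both hypotheses on $\rho^{(2)}_\psi$ are automatic.
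\end{Remark}

\begin{Theorem}\label{thm:hyd}
For the hydrogen atom, $N=M=1$, there are $K,c>0$ such that for all large $r$
\[
-\frac K{r^6}\le W(r,v)+\frac\beta{r^3}+\frac{18\beta}{r^5}\le Ke^{-cr}.
\]
\end{Theorem}

Theorems \ref{thm:main}(a) and \ref{thm:hyd} are Theorems 2.3(a) and 2.7 of \cite{ABH}. Theorem \ref{thm:main}(b) is the amended form of Theorem 2.3(b) there.

\section{Basic estimates for the half--space system}\label{sec:basic}

Below, $K$ and $c$ are positive constants, independent of $r$ and $v$, which may change from line to line. We always take $r$ large, in particular $r\ge8\max_k|y_k|$.

\subsection{Electrons far from the nuclei}

\begin{Lemma}\label{lem:wall}
On $C_c^\infty(\Omega)$ one has $-\Delta-\dfrac\beta{4d}\ge-\dfrac{\beta^2}{64}$, and the constant is sharp.
\end{Lemma}

\begin{proof}
For $u\in C_c^\infty(0,\infty)$, integration by parts gives
\[
0\le\int_0^\infty\Big|u'-\Big(\frac1t-\frac\beta8\Big)u\Big|^2dt
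=\int_0^\infty\Big(|u'|^2-\frac\beta{4t}|u|^2+\frac{\beta^2}{64}|u|^2\Big)dt .
\]
Apply this on each line normal to the plate, with $t=d$. For sharpness, multiply $te^{-\beta t/8}\in H_0^1(0,\infty)$, for which the square vanishes, by a slowly varying function of the tangential variables.
\end{proof}

By this lemma, \eqref{G} and Hardy's inequality, the form of $H$ is continuous on $H_0^1$. So $E(r,v)$ can be computed with smooth functions of compact support in $\Omega^N$.

Fix a smooth $\theta:\R^3\to[0,\pi/2]$ with $\theta(a)=0$ for $|a|\le1/4$ and $\theta(a)=\pi/2$ for $|a|\ge1/2$. For $S\subset\{1,\dots,N\}$ put
\[
J_S(x)=\prod_{i\in S}\sin\theta(x_i/r)\prod_{i\notin S}\cos\theta(x_i/r),
\qquad\text{so that}\qquad\sum_SJ_S^2=1.
\]

\begin{Lemma}\label{lem:outer}
If $u\in C_c^\infty(\Omega^N)$ is antisymmetric and $S\ne\emptyset$, then
\[
\la J_Su,(H-E_N)J_Su\ra\ge(\eta-K/r)\|J_Su\|^2 .
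\]
\end{Lemma}

\begin{proof}
We work on the support of $J_Su$. The electrons in $S$ are at distance at least $r/8$ from the nuclei, so their attraction to the nuclei is $\OO(1/r)$. The other electrons and the nuclei satisfy $d\ge r/2$. By \eqref{G}, every term of $V$ involving one of them is $\OO(1/r)$. Each pair $i<j$ in $S$ contributes $|x_i-x_j|^{-1}-\beta G(x_i,x_j)$, which is nonnegative by \eqref{G}. Dropping these pairs, and the repulsion between $S$ and its complement, we find on this support
\[
H\ge H_{N-k}+\sum_{i\in S}\Big(-\Delta_{x_i}-\frac\beta{4d(x_i)}\Big)-\frac Kr,\qquad k=|S|.
\]
Here $H_{N-k}$ acts on the electrons outside $S$, in which $J_Su$ is antisymmetric, and $H_0=0$. By Lemma \ref{lem:wall} the right side is at least $E_{N-k}-k\beta^2/64-K/r\ge E_N+\eta-K/r$.
\end{proof}

\subsection{The image potential near the nuclei}

The remaining function $J_\emptyset$ is supported in
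\[
\Lambda=\{x:|x_i|\le r/2\text{ for all }i\}\subset\Omega^N .
\]
Let $x\in\Lambda$ and $a,b\in\operatorname{supp}\mu_x$. Then $z=a-b^*$ satisfies $|z|\le r$ and $|z|\le K\la x\ra$. In the Legendre series $G(a,b)=\sum_{n\ge0}p_n(z)(2r)^{-n-1}$, the terms with $n\ge m$ therefore add up to at most $2|z|^m(2r)^{-m-1}$ in absolute value. By \eqref{V} and \eqref{fn}, for each fixed $m\ge0$,
\begin{equation}\label{multi}
\Big|V(x)+\beta\sum_{n<m}\frac{f_n(x)}{r^{n+1}}\Big|\le K\frac{\la x\ra^m}{r^{m+1}}\qquad\text{on }\Lambda .
\end{equation}
Since $f_0=f_1=0$, the cases $m=0$ and $m=2$ read
\begin{equation}\label{Vsmall}
|V|\le K/r\qquad\text{and}\qquad|V|\le K\la x\ra^2r^{-3}\qquad\text{on }\Lambda .
\end{equation}

\subsection{Reduction to first order perturbation theory}

\begin{Lemma}\label{lem:pert}
Let $A$ be self-adjoint with $0<\dim\ker A<\infty$ and $A\ge g(1-\Pi_0)$, where $g>0$ and $\Pi_0$ is the orthogonal projection onto $\ker A$. Let $U$ be self-adjoint with $\|U\|\le g/4$, and put $\ell=\min_{\psi\in\ker A}\la\psi,U\psi\ra$. Then
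\[
\ell-\frac2g\|U\Pi_0\|^2\le\inf\sigma(A+U)\le\ell .
\]
\end{Lemma}

\begin{proof}
The upper bound is the variational principle. For $u$ in the form domain of $A$, write $u=\phi+\xi$ with $\phi=\Pi_0u$. We have $\la\phi,(U-\ell)\phi\ra\ge0$ and $\|U-\ell\|\le g/2$. Hence
\[
\la u,(A+U-\ell)u\ra\ge\frac g2\|\xi\|^2-2\|\xi\|\,\|U\phi\|\ge-\frac2g\|U\phi\|^2\ge-\frac2g\|U\Pi_0\|^2\|u\|^2.\qedhere
\]
\end{proof}

Both theorems will be read off from the next estimate.

\begin{Proposition}\label{prop}
Assume \eqref{bind} and let $\displaystyle\lambda=\min_{\psi\in B}\int_\Lambda V|\psi|^2dx$. Then for large $r$
\[
\lambda-Kr^{-6}\le W(r,v)\le\lambda+Ke^{-cr}.
\]
\end{Proposition}

\begin{proof}
Write $J=J_\emptyset$. This function is symmetric in the electrons, is supported in $\Lambda$, and equals $1$ for $|x|\le r/4$. By \eqref{Vsmall}, $|\lambda|\le K/r$. By \eqref{decay}, a normalized $\psi\in B$ has mass $\OO(e^{-cr})$ in $\{|x|\ge r/4\}$.

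\smallskip
\emph{Upper bound.} Let $\psi$ attain $\lambda$. Then $J\psi$ is an admissible trial function. Testing $H_N\psi=E_N\psi$ against $J^2\psi$ gives
\[
\la J\psi,(H-E_N)J\psi\ra=\int_\Lambda\big(|\nabla J|^2+J^2V\big)|\psi|^2dx=\lambda+\OO(e^{-cr}),
\]
while $\|J\psi\|^2=1+\OO(e^{-cr})$.

\smallskip
\emph{Lower bound.} Let $u\in C_c^\infty(\Omega^N)$ be antisymmetric and put $L=\sum_S|\nabla J_S|^2$. From $\sum_SJ_S^2=1$ we get $\sum_S|\nabla(J_Su)|^2=|\nabla u|^2+L|u|^2$, which is the IMS formula
\begin{equation}\label{IMS}
\la u,(H-E_N)u\ra=\sum_S\la J_Su,(H-E_N-L)J_Su\ra .
\end{equation}
It suffices to bound each term from below by $(\lambda-Kr^{-6})\|J_Su\|^2$. For $S\ne\emptyset$ this follows from Lemma \ref{lem:outer}, because $L\le Kr^{-2}$ and $\eta-K/r\ge\lambda$ for large $r$.

The term $S=\emptyset$ equals
\[
\la Ju,(H_N-E_N+U)Ju\ra,\qquad U=V\mathbf 1_\Lambda-L,
\]
where we regard $Ju$ as an antisymmetric function on all of $\R^{3N}$. The function $U$ is symmetric in the electrons, and $|U|\le K/r\le g/4$. As $L$ vanishes for $|x|\le r/4$, we also have $L\le K|x|r^{-3}$. So \eqref{Vsmall} gives $|U|\le K\la x\ra^2r^{-3}$, and \eqref{decay} yields
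\[
\|U\Pi\|\le Kr^{-3},\qquad\min_{\psi\in B}\la\psi,U\psi\ra\ge\lambda-Ke^{-cr}.
\]
By \eqref{gap}, Lemma \ref{lem:pert} applies to $A=H_N-E_N$. It gives $H_N-E_N+U\ge\lambda-Kr^{-6}$, as required.
\end{proof}

\section{Proof of the bounds for the hydrogen--plate system}\label{sec:hyd}

\begin{proof}[Proof of Theorem \ref{thm:hyd}]
Every normalized $\psi\in B$ has $|\psi(x)|^2=e^{-|x|}/(8\pi)$, and
\[
V(x)=-\frac\beta2\Big(\frac1{2(r-x\cdot v)}-\frac2{|2rv-x|}+\frac1{2r}\Big).
\]
Average over the sphere $|x|=s\le r/2$. The harmonic function $2/|2rv-x|$ has mean $1/r$. Since $x\cdot v$ is uniformly distributed on $[-s,s]$, the first term in the bracket has mean
\begin{equation}\label{mean}
\frac1{2r}\sum_{l\ge0}\frac{(s/r)^{2l}}{2l+1}.
\end{equation}
Therefore
\[
\lambda=-\frac\beta8\sum_{l\ge1}\frac1{(2l+1)r^{2l+1}}\int_0^{r/2}s^{2l+2}e^{-s}ds .
\]
The terms $l=1,2$ are $-\beta r^{-3}$ and $-18\beta r^{-5}$, up to $\OO(e^{-cr})$. The rest lies in $[-Kr^{-7},0]$, because $\sum_{l\ge3}(s/r)^{2l}\le2(s/r)^6$. Now apply Proposition \ref{prop}.
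\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:mol}

\begin{proof}
Let $T_n=\Pi f_n|_B$. These Hermitian matrices are bounded uniformly in $v$. Proposition \ref{prop}, \eqref{multi} with $m=5$, and \eqref{decay} give
\begin{equation}\label{matrix}
W(r,v)=-\frac\beta{r^3}\max\sigma\Big(T_2+\frac{T_3}r+\frac{T_4}{r^2}\Big)+\OO(r^{-6}),
\end{equation}
uniformly in $v$. Since $\max\sigma(T_2)=C(v)$, this proves (a).

Now fix $v$ and apply Lemma \ref{lem:pert} in the space $B$, with $A=C(v)-T_2$ and $U=-T_3/r-T_4/r^2$. The kernel of $A$ is $B_v$, so the maximum in \eqref{matrix} equals
\begin{equation}\label{second}
C(v)+\max_{\psi\in B_v}\Big\la\psi,\Big(\frac{T_3}r+\frac{T_4}{r^2}\Big)\psi\Big\ra+\OO(\|U\|^2).
\end{equation}
As $\|U\|=\OO(1/r)$, this proves (c).

For (b), write
\[
\la\psi,f_n\psi\ra=2^{-n-2}\int p_n(a-b^*)\,d\nu_\psi(a,b),\qquad
\nu_\psi=\int\mu_x\otimes\mu_x\,|\psi(x)|^2dx .
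\]
The measure $\nu_\psi$ is determined by the nuclei and $\rho^{(2)}_\psi$, and it inherits their common symmetries. It is thus even, whereas $p_3(a-b^*)$ is odd in $(a,b)$. So $\la\psi,f_3\psi\ra=0$ for all $\psi\in B$, that is, $T_3=0$. Then $\|U\|=\OO(r^{-2})$, and \eqref{matrix} and \eqref{second} give the expansion in (b).

In the atomic case $\nu_\psi$ is $O(3)$-invariant, so $\la\psi,f_n\psi\ra$ does not depend on $v$. We may therefore replace $p_4(a-b^*)$ by its mean $q(a,b)$ over $v\in S^2$. The polynomial $q$ is homogeneous of degree four, harmonic in $a$ and in $b$, and $O(3)$-invariant. Spherical harmonics of different degrees form inequivalent irreducible representations. By Schur's lemma, $q$ thus has degree two in each variable and is a multiple of $3(a\cdot b)^2-|a|^2|b|^2$. Since $p_4(a-a^*)=16(a\cdot v)^4$ has mean $16|a|^4/5$, the multiple is $8/5$. The nucleus at the origin does not contribute, and $2^{-6}\cdot8/5=1/40$. This proves \eqref{D}.
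\end{proof}

\section{Comparison with the original statement for symmetric systems}\label{sec:compare}

Theorem \ref{thm:main}(b) differs from \cite[Theorem 2.3(b)]{ABH} in two respects. Both come from the interaction of one electron with the image of another.

\subsection{The hypothesis}

In \cite{ABH} the symmetry is imposed on the one-electron densities, and the term of order $r^{-4}$ is discarded as the integral of an odd function. But $f_3$ contains $2^{-5}\sum_{i\ne j}p_3(x_i-x_j^*)$, and hence monomials such as $(x_i\cdot v)^2(x_j\cdot v)$. These are integrated against $\rho_\psi^{(2)}$. The parity argument of \cite{ABH} therefore needs the hypothesis we have stated.

By Theorem \ref{thm:main}(c), the error is $\OO(r^{-5})$ if and only if $\widetilde C(v)=0$. By Remark \ref{rem:auto}, this holds for every inversion symmetric molecule, except possibly when $N\ge3$ and the ground state energy is shared by an even and an odd state of the same total spin. We do not know whether symmetry of the one-electron densities suffices in that exceptional case, and we do not claim it.

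\subsection{The constant}

For atoms, \cite{ABH} gives $D$ as the maximum over $B_v$ of $\frac14\la\psi,\sum_ix_i^4\,\psi\ra$. Here $x_i^4$ must be read as $(x_i\cdot v)^4$, since $|x_i|^4$ would give $90$ instead of $18$ for hydrogen. For radial densities the expression then equals $\frac1{20}\sum_i\la\psi,|x_i|^4\psi\ra$, which is the part $i=j$ of \eqref{D}.

The terms $i\ne j$ are removed in \cite{ABH} by asserting, with reference to Newton's theorem, that $G(x_i,x_j)$ has mean $1/(2r)$. That argument requires the distribution of $x_i$ to be radial for each fixed $x_j$. Rotation invariance of the joint distribution is not enough. For example, if $x_i=x_j$ is uniformly distributed on a sphere of radius $s$, the mean is \eqref{mean}, which exceeds $1/(2r)$.

The two constants agree for $N=1$. For helium, where \eqref{bind} is verified in \cite{ABH} and Remark \ref{rem:auto} applies, the true coefficient \eqref{D} is the original one plus
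\[
\frac1{20}\big\la\psi,\big(3(x_1\cdot x_2)^2-|x_1|^2|x_2|^2\big)\psi\big\ra .
\]
Rotation invariance does not force this angular correlation to vanish. We have not evaluated it.

\end{document}
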